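\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Convex bodies far from zonoids and mutually unbiased measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How well can a symmetric convex body be approximated by a zonoid? Let $c_1(n)$ be the least $\lambda$ such that every origin-symmetric convex body $K\subseteq\R^n$ admits a zonoid $Z$ with $K\subseteq Z\subseteq\lambda K$. Results of Schneider and of John place $c_1(n)$ between $(\sqrt{2/\pi}-o(1))\sqrt n$ and $\sqrt n$. We close this gap by proving that $c_1(n)=(1-o(1))\sqrt n$. When $n$ is a power of $4$, we show that $\sqrt n-10\le c_1(n)\le\sqrt n-c/\log^3n$, and the upper bound holds in every dimension $n\ge2$. More generally, the largest distortion needed to embed an $n$-dimensional normed space into $L_p$ is $(1-o(1))\sqrt n$ if and only if $p<4$. At $p=4$ the constant drops to $3^{-1/4}$.
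\end{abstract}

\section{Introduction}

How far can a symmetric convex body be from every Minkowski sum of segments? Limits of such sums are called \emph{zonoids}. In the plane every centrally symmetric convex body is a zonoid, but already the octahedron is not. We study the least $\lambda$ such that every origin-symmetric convex body $K\subseteq\R^n$ admits an origin-symmetric zonoid $Z$ with $K\subseteq Z\subseteq\lambda K$. Our interest is in large $n$.

It is convenient to pass to support functions. That of $K$ is an arbitrary norm, while that of $Z$ has the form $x\mapsto\E|\ip xv|$ for a random vector $v$. For a real normed space $X=(\R^n,\|\cdot\|)$ and $0<p<\infty$, let $c_p(X)$ be the infimum of those $D$ for which some random vector $v$ satisfies
\begin{equation}\label{eq:def}
\|x\|\le\bigl(\E|\ip xv|^p\bigr)^{1/p}\le D\|x\|\qquad\text{for all }x\in\R^n.
\end{equation}
Thus $c_p(X)$ is the least distortion of a linear embedding of $X$ into $L_p$. Define
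\[
c_p(n):=\sup_{\dim X=n}c_p(X).
\]
The opening question asks for $c_1(n)$. Throughout, $|\cdot|$ is the Euclidean norm of a vector or tensor.

John's theorem~\cite{john}, applied with a Gaussian $v$, gives $c_p(n)\le\sqrt n$ for all $p$. Schneider~\cite{schneider} showed that the best factor for the cross-polytope is
\[
c_1(\ell_\infty^n)=\frac n{2^{n-1}}\binom{n-1}{\lfloor(n-1)/2\rfloor}=\bigl(\sqrt{2/\pi}+o(1)\bigr)\sqrt n.
\]
We know of no earlier lower bound on $c_1(n)$ with a better leading constant.

We prove two theorems. The first, established in Section~\ref{sec:upper}, applies to every normed space.

\begin{theorem}\label{thm:upper}
Let $n\ge2$.
\begin{enumerate}[label=(\alph*)]
\item We have $c_1(n)\le\sqrt n-c/\log^3n$, where $c>0$ is an absolute constant.
\item If $p\ge4$, then $c_p(n)\le\bigl(n(n+2)/3\bigr)^{1/4}$.
\end{enumerate}
\end{theorem}

The best earlier upper bound known to us comes from the fact that $c_1(X)$ is at most the absolute projection constant of $X^*$. By a theorem of K\"onig and Tomczak-Jaegermann~\cite{ktj}, that constant is at most $\sqrt n-c/\sqrt n$; see also Der\c{e}gowska and Lewandowska~\cite{dl}. Part~(a) enlarges the saving from $n^{-1/2}$ to $\log^{-3}n$.

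Lower bounds on projection constants do not transfer to our problem: Euclidean space has projection constant of order $\sqrt n$, yet the ball is a zonoid. Nevertheless, the constructions in Section~\ref{sec:lower} show that John's bound is asymptotically sharp.

\begin{theorem}\label{thm:lower}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $n$ is a power of $4$, then $c_1(n)\ge\sqrt n-10$.
\item For all $n$, we have $c_1(n)\ge\sqrt n-O(n^{21/80})$.
\item As $n\to\infty$, we have $c_p(n)=(1-o(1))\sqrt n$ for each fixed $0<p<4$, whereas $c_4(n)=(3^{-1/4}+o(1))\sqrt n$.
\end{enumerate}
\end{theorem}

In particular, in every large dimension the cross-polytope is not the body farthest from the zonoids. For the worst bodies, zonoids do asymptotically no better than ellipsoids.

The bounds on $c_1(n)$, in both directions, revolve around the following notion.

\begin{defn}
Probability measures $\mu,\nu$ on the Euclidean unit sphere of $\R^n$ are \emph{mutually unbiased} if $|\ip ub|\le1/\sqrt n$ for all $u$ in the support of $\mu$ and all $b$ in the support of $\nu$.
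\end{defn}

A suitable norm distinguishes two such measures by a factor of $\sqrt n$. The main construction shows that moments of linear functionals of order below $4$ may barely distinguish them at all.

\begin{lemma}\label{lem:plane}
Fix $p\in(0,2)\cup(2,4)$. For every prime $q$, there are mutually unbiased measures $\mu,\nu$ in $\R^{q^2}$ such that
\[
\E_{u\sim\mu}|\ip uv|^p\le(1+\delta)\,\E_{b\sim\nu}|\ip bv|^p\qquad\text{for all }v,
\]
where $\delta\to0$ as $q\to\infty$. For $p=1$, one may take $\delta=O(q^{-1/2}\log^{3/2}q)$.
\end{lemma}

Conversely, we prove Theorem~\ref{thm:upper}(a) by showing that a nearly extremal space carries two nearly unbiased measures. A quartic polynomial separates these measures, and we turn that polynomial into a zonoid.

\section{Upper bounds}\label{sec:upper}

All implied constants in this section are absolute.

\paragraph{Duality and isotropic position.}
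We start with a quantitative form of the standard dual description of zonoids by inequalities; compare Witsenhausen~\cite{wits}.

\begin{defn}
A \emph{$\lambda$-witness} in a normed space $(\R^m,\|\cdot\|)$ is a pair of independent random vectors $x,y$ with $\|x\|=\|y\|=1$ and $\E yy^T=I_m$ such that
\begin{equation}\label{eq:wit}
\lambda\,\E|\ip xv|\le\E|\ip yv|\qquad\text{for all }v\in\R^m.
\end{equation}
\end{defn}

\begin{lemma}\label{lem:dual}
If $1<\lambda<c_1(X)$, then there is a $\lambda$-witness in a normed space of some dimension $m$ with $2\le m\le\dim X$.
\end{lemma}

\begin{proof}
Let $S$ be the unit sphere of $X$. The functions $x\mapsto\E|\ip xv|$ form a convex cone in $C(S)$, which misses the open convex set $\{f:1<f<\lambda\}$. By the Hahn--Banach theorem, some nonzero signed measure $\sigma=\sigma^+-\sigma^-$ is nonpositive on the cone and nonnegative on this set. Hence
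\[
\int|\ip xv|\,d\sigma^+(x)\le\int|\ip yv|\,d\sigma^-(y)\ \text{ for all }v,
\qquad\sigma^+(S)\ge\lambda\,\sigma^-(S).
\]
The first inequality forces $\sigma^-\ne0$. Sampling $x$ and $y$ from the normalizations of $\sigma^+$ and $\sigma^-$ gives \eqref{eq:wit}.

By \eqref{eq:wit}, the vector $x$ lies almost surely in the span of the support of $y$. Restrict to this span, and choose coordinates in which $\E yy^T=I_m$. Finally, $m\ge2$ because $\lambda>1$.
\end{proof}

Until the end of the proof of Theorem~\ref{thm:upper}(a), fix a $\lambda$-witness in dimension $m\ge2$, and let $y'$ be an independent copy of $y$. Since $z=\E\ip zy\,y$, we have
\begin{equation}\label{eq:norms}
\|z\|\le\E|\ip zy|\le|z|\qquad\text{for all }z\in\R^m.
\end{equation}
Together with \eqref{eq:wit}, this gives
\begin{equation}\label{eq:chain}
\lambda\le\lambda\,\E|\ip x{y'}|\le\E|\ip y{y'}|\le\E|y|\le\sqrt m.
\end{equation}
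Bukh and Cox~\cite{bc} bound spherical codes by a similar reduction to the first moment of an isotropic measure. Their estimate for that moment will take care of small $m$.

\begin{fact}[Bukh and Cox~\cite{bc}]\label{fact:bc}
If $y,y'$ are independent copies of a random vector in $\R^m$ with $\E yy^T=I_m$, then
\[
\E|\ip y{y'}|\le\frac{(m-1)\sqrt{m+2}+2}{m+1}.
\]
The right side is strictly less than $\sqrt m$ when $m\ge2$.
\end{fact}

Write $\lambda=(1-\epsilon)\sqrt m$, and define probability measures $\mu,\nu$ on the Euclidean unit sphere by
\[
\E_\mu f:=\frac{\E\bigl[|x|f(x/|x|)\bigr]}{\E|x|},\qquad
\E_\nu f:=\frac{\E\bigl[|y|f(y/|y|)\bigr]}{\E|y|}.
\]
For $|z|=1$, put $e(z):=1-\E|\ip zy|$. This is nonnegative by \eqref{eq:norms}.

\begin{lemma}\label{lem:struct}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $(1-\epsilon)\,\E_{z\sim\mu}|\ip zv|\le\E_{z\sim\nu}|\ip zv|$ for all $v$.
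\item $\E_{z\sim\mu}\|z\|\ge1-\epsilon$.
\item $\E_\mu e\le\epsilon$ and $\E_\nu e\le\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:wit}, since $|x|\ge1$ and $\E|y|\le\sqrt m$. Averaging \eqref{eq:wit} over the Euclidean unit sphere gives $\lambda\,\E|x|\le\E|y|\le\sqrt m$. Thus $\E_\mu\|z\|=1/\E|x|\ge1-\epsilon$, which is (b). By \eqref{eq:norms}, this implies $\E_\mu e\le\epsilon$. Lastly, $1-\E_\nu e=\E|\ip y{y'}|/\E|y|\ge1-\epsilon$ by \eqref{eq:chain}.
\end{proof}

\paragraph{A separating quartic.}
We identify $\R^m\otimes\R^m$ with the space of $m\times m$ matrices.

\begin{lemma}\label{lem:quartic}
There are absolute constants $\epsilon_0>0$ and $m_0$ with the following property. If $\epsilon\le\epsilon_0$ and $m\ge m_0$, then there is an orthogonal projection $\Pi$ on $\R^m\otimes\R^m$ for which $Q(z):=|\Pi(z\otimes z)|^2$ satisfies $\E_\mu Q-\E_\nu Q\ge1/2$.
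\end{lemma}

\begin{proof}
Sample $z\sim\mu$ independently of $y$. Choose, measurably in $z$, a functional $u$ of dual norm $1$ with $\ip uz=\|z\|$. Then $|\ip uy|\le1$, so $|u|^2=\E_y\ip uy^2\le1$. Also $|u|\ge\|z\|$. Put $U=u\otimes u$ and $Y=y\otimes y-I_m$. For fixed $z$,
\[
\E_y\ip UY^2=\E_y\ip uy^4-|u|^4\le|u|^2-|u|^4\le1-\|z\|^2\le2(1-\|z\|).
\]
Hence $\E\ip UY^2\le2\epsilon$ by Lemma~\ref{lem:struct}(b).

Consider the positive semidefinite operator $A\mapsto\E\ip UA\,U$ on $\R^m\otimes\R^m$. Let $\Pi$ project onto the sum of its eigenspaces with eigenvalue at least $1/(100m^2)$. As there are $m^2$ eigenvalues in all,
\[
\E|U-\Pi U|^2\le\tfrac1{100},\qquad
\E|\Pi Y|^2\le100m^2\,\E\ip UY^2\le200\epsilon m^2.
\]
Next, $|z\otimes z-U|^2=1+|u|^4-2\|z\|^2\le4(1-\|z\|)$. Therefore
\[
1-\E_\mu Q\le2\,\E|U-\Pi U|^2+2\,\E|z\otimes z-U|^2\le\tfrac1{50}+8\epsilon.
\]
On the other hand, $0\le Q\le1$ on the sphere, $|I_m|^2=m$ and $\E|y|\ge\lambda$. So
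\[
\E_\nu Q\le\E_\nu Q^{1/4}=\frac{\E|\Pi(y\otimes y)|^{1/2}}{\E|y|}
\le\frac{(400\epsilon m^2+2m)^{1/4}}{\lambda}
=\frac{(400\epsilon+2/m)^{1/4}}{1-\epsilon}.
\]
The last two displays prove the lemma.
\end{proof}

\paragraph{From first moments to fourth moments.}
Lemma~\ref{lem:struct}(a) compares first moments in one direction only. Because $|\ip zy|$ is nearly constant, it can be upgraded to a two-sided comparison of fourth moments.

\begin{lemma}\label{lem:fourth}
Let $w$ be a random vector with $\E ww^T=aI_m$, where $a\le1$. Suppose that
\[
\E\bigl[\ip zw^4\mathbf 1_{|\ip zw|>1}\bigr]\le1/m\qquad\text{whenever }|z|=1.
\]
Then $F(z):=\E\ip zw^4$ satisfies $|\E_\mu F-\E_\nu F|=O(\epsilon+1/m)$.
\end{lemma}

\begin{proof}
Take $w$ independent of $y$. For either choice of sign, define
\[
\Psi_\pm(r,t):=\int_{-2}^2(4\pm s^2)\,|sr+t|\,ds,\qquad
N_\pm(z):=\E\,\Psi_\pm\bigl(\ip zy,\ip zw\bigr).
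\]
The weights $4\pm s^2$ are nonnegative, so $N_\pm$ is a nonnegative mixture of the functions $z\mapsto|\ip z{sy+w}|$. It is $O(1)$ on the unit sphere. Lemma~\ref{lem:struct}(a) thus gives
\begin{equation}\label{eq:test}
\E_\mu N_\pm-\E_\nu N_\pm\le O(\epsilon).
\end{equation}

We now estimate $N_\pm$. The function $\Psi_\pm$ is even in each variable. For $r\ge1/2$ and $|t|\le1$, its second derivative in $t$ is $2(4\pm t^2/r^2)/r$, whence
\[
\Psi_\pm(r,t)=(16\pm8)r+\frac{4t^2}r\pm\frac{t^4}{6r^3}.
\]
Put $P_\pm(t):=16\pm8+4t^2\pm t^4/6$. For $|t|\le1$ and all $r\ge0$, it follows that
\[
\Psi_\pm(r,t)=P_\pm(t)+\beta_\pm(t)(r-1)+O\bigl((r-1)^2\bigr),
\]
where $\beta_\pm$ is bounded. Indeed, this is Taylor's theorem for $r\ge1/2$. For $r<1/2$, all terms are bounded and $(r-1)^2\ge1/4$.

Fix $z$ with $|z|=1$, and let $r=|\ip zy|$. As $\E r^2=1$, we have $\E(r-1)=-e(z)$ and $\E(r-1)^2=2e(z)$. So $\E_y\Psi_\pm(r,t)=P_\pm(t)+O(e(z))$ for $|t|\le1$. For $|t|>1$, both $\E_y\Psi_\pm(r,t)$ and $P_\pm(t)$ are $O(t^4)$. Averaging over $t=\ip zw$, we obtain
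\[
N_\pm(z)=16\pm8+4a\pm\tfrac16F(z)+O\bigl(e(z)+1/m\bigr).
\]
Substitute this into \eqref{eq:test} with both signs, and apply Lemma~\ref{lem:struct}(c).
\end{proof}

\paragraph{The bound for zonoids.}
It remains to express $Q$ through fourth moments of random vectors with light tails.

\begin{fact}[Hypercontractivity; see {\cite[Chapter 5]{janson}}]\label{fact:hyper}
If $P$ is a polynomial of degree at most $d$ in independent standard Gaussians and $k\ge2$, then $(\E|P|^k)^{1/k}\le(k-1)^{d/2}(\E P^2)^{1/2}$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
The function $\sqrt m-c/\log^3m$ is increasing for $m\ge2$, and it exceeds $1$ if $c$ is small. By Lemma~\ref{lem:dual}, it therefore suffices to show that our witness has $\lambda\le\sqrt m-c/\log^3m$. For bounded $m$, this follows from \eqref{eq:chain} and Fact~\ref{fact:bc}. It is also clear if $\epsilon>\epsilon_0$. So assume that $m$ is large and $\epsilon\le\epsilon_0$, and take $\Pi$ and $Q$ from Lemma~\ref{lem:quartic}.

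Let $g_1,g_2,g_3$ be independent standard Gaussian vectors in $\R^m$. Define a random vector $W$ by
\[
\ip zW:=m^{-1/2}\,\ip{g_1\otimes g_2}{\Pi(g_3\otimes z)}.
\]
Then $\E\ip zW^2=\frac1m\E|\Pi(g_3\otimes z)|^2\le|z|^2$. Adding an independent centered Gaussian vector to $W$, we can thus obtain a vector $g_4$ with $\E g_4g_4^T=I_m$. Since $W$ is odd in each of $g_1,g_2,g_3$, the vectors $g_1,\dots,g_4$ are pairwise uncorrelated. For $|z|=1$, the identity $\E\ip z{g_i}g_i=z$ for $i\le3$ gives
\begin{equation}\label{eq:prod}
\E\prod_{i=1}^4\ip z{g_i}=\frac{\ip{z\otimes z}{\Pi(z\otimes z)}}{\sqrt m}=\frac{Q(z)}{\sqrt m}.
\end{equation}

Let $k=4+\lceil\log_2m\rceil$. For $\sigma\in\{\pm1\}^4$, set
\[
w_\sigma:=\frac{\sigma_1g_1+\sigma_2g_2+\sigma_3g_3}{8k^{1/2}}+\frac{\sigma_4g_4}{8k^{3/2}}.
\]
Then $\E w_\sigma w_\sigma^T=aI_m$ with $a\le1$. By Fact~\ref{fact:hyper} and the triangle inequality, $\E|\ip z{w_\sigma}|^k\le2^{-k}\le1/m$ for $|z|=1$. Hence Lemma~\ref{lem:fourth} applies to every $w_\sigma$. Polarization and \eqref{eq:prod} yield
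\[
\frac1{16}\sum_\sigma\sigma_1\sigma_2\sigma_3\sigma_4\,\E\ip z{w_\sigma}^4=\frac{24\,Q(z)}{8^4k^3\sqrt m}.
\]
Integrate this identity against $\mu-\nu$. Lemmas~\ref{lem:quartic} and~\ref{lem:fourth} show that $1/(k^3\sqrt m)=O(\epsilon+1/m)$. As $m$ is large, $\sqrt m-\lambda=\epsilon\sqrt m\ge c/\log^3m$.
\end{proof}

\paragraph{The case $p\ge4$.}
Here a non-symmetric version of the fourth-moment bounds of Welch~\cite{welch} and Sidelnikov~\cite{sid} suffices.

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Let $\dim X=n$ and $\gamma=3/(n(n+2))$. We seek a random vector $u$ in the dual unit ball with $\E\ip xu^4\ge\gamma$ whenever $\|x\|=1$. It will then satisfy $\gamma^{1/4}\|x\|\le(\E|\ip xu|^p)^{1/p}\le\|x\|$ for every $p\ge4$.

By the minimax theorem, it is enough to prove the following. Given finitely many $x_j$ with $\|x_j\|=1$ and weights $\omega_j\ge0$ summing to $1$, some $u$ in the dual unit ball has $\sum_j\omega_j\ip{x_j}u^4\ge\gamma$. Let $u_i$ be a norming functional of $x_i$, and define matrices
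\[
A_{ij}=\sqrt{\omega_i\omega_j}\,\ip{x_j}{u_i},\qquad
B_{ij}=\sqrt{\omega_i\omega_j}\,\ip{x_j}{u_i}^2.
\]
Both have trace $1$, so the singular values of each sum to at least $1$. Their ranks are at most $n$ and $R:=\binom{n+1}2$, respectively. In particular, $\sum A_{ij}^2\ge1/n$ by Cauchy--Schwarz. The largest singular value $s$ of $B$ thus obeys
\[
s\ge\sum_{i,j}\sqrt{\omega_i\omega_j}\,B_{ij}=\sum_{i,j}A_{ij}^2\ge\frac1n.
\]
The function $s^2+\max(1-s,0)^2/(R-1)$ increases for $s\ge1/R$. Hence
\[
\sum_i\omega_i\sum_j\omega_j\ip{x_j}{u_i}^4=\sum_{i,j}B_{ij}^2\ge\frac1{n^2}+\frac{(1-1/n)^2}{R-1}=\gamma,
\]
and one of the $u_i$ works.
\end{proof}

\section{Lower bounds}\label{sec:lower}

All our examples come from one observation.

\begin{lemma}\label{lem:general}
Let $\mu,\nu$ be mutually unbiased measures in $\R^n$. If
\[
\E_{u\sim\mu}|\ip uv|^p\le L^p\,\E_{b\sim\nu}|\ip bv|^p\qquad\text{for all }v,
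\]
then $c_p(n)\ge\sqrt n/L$.
\end{lemma}

\begin{proof}
Define $\|z\|:=\max\bigl(|z|/\sqrt n,\ \max_u|\ip uz|\bigr)$, where $u$ ranges over the support of $\mu$. This norm equals $1$ on the support of $\mu$ and $1/\sqrt n$ on the support of $\nu$. If a random vector $v$ satisfies \eqref{eq:def}, then
\[
1\le\E_u\E_v|\ip uv|^p\le L^p\,\E_b\E_v|\ip bv|^p\le(LD/\sqrt n)^p.\qedhere
\]
\end{proof}

For example, let $\mu$ be uniform on $\{\pm1/\sqrt n\}^n$ and let $\nu$ be uniform on the standard basis. The second moments agree, and $\E_\mu\ip uv^4\le3|v|^4/n^2\le3\,\E_\nu\ip bv^4$. This recovers the familiar bounds
\begin{equation}\label{eq:even}
c_2(n)\ge\sqrt n,\qquad c_4(n)\ge3^{-1/4}\sqrt n.
\end{equation}

\paragraph{Powers of four.}
In these dimensions we split a union of mutually unbiased bases at random. Random halving controlled by the contraction principle is a technique from Talagrand's work~\cite{tal} on subspaces of $L_1$.

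\begin{fact}[Cameron and Seidel~\cite{cs}]\label{fact:mub}
If $n\ge4$ is a power of $4$, then $\R^n$ has $n/2+1$ orthonormal bases such that vectors from different bases have inner product $\pm1/\sqrt n$.
\end{fact}

\begin{fact}[Contraction principle; see {\cite[Theorem 4.12 and its proof]{lt}}]\label{fact:contr}
If $T\subseteq\R^M$ is bounded and $\chi_1,\dots,\chi_M$ are independent uniform signs, then $\E\sup_{t\in T}\sum_i\chi_i|t_i|\le\E\sup_{t\in T}\sum_i\chi_it_i$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
We may assume $n>100$. Let $z_1,\dots,z_M$, with $M=n(n+2)/2$, be the vectors from Fact~\ref{fact:mub}. Let $z,z'$ be independent uniform samples from them, and let $\zeta$ be uniform on the unit sphere. Then $\E\ip z{z'}^4=3/(2M)$, and so
\[
\bigl|\E z^{\otimes4}-\E\zeta^{\otimes4}\bigr|^2=\E\ip z{z'}^4-\frac3{n(n+2)}=0.
\]
For $|v|=1$, we therefore have $\E\ip zv^4=3/(n(n+2))$, as well as $\E\ip zv^2=1/n$. H\"older's inequality gives
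\begin{equation}\label{eq:holder}
\E|\ip zv|\ge\frac{(\E\ip zv^2)^{3/2}}{(\E\ip zv^4)^{1/2}}\ge\frac1{\sqrt{3n}}.
\end{equation}

For independent uniform signs $\chi_i$, let $G:=\sup_{|v|\le1}\sum_i\chi_i|\ip{z_i}v|\ge0$. By Fact~\ref{fact:contr}, $\E G\le\E|\sum_i\chi_iz_i|\le\sqrt M$. The event $\sum_i\chi_i\ge0$ has probability at least $1/2$, so some outcome in it has $G\le2\sqrt M$. Fix these signs. By \eqref{eq:holder},
\[
\sum_i\chi_i|\ip{z_i}v|\le\kappa\sum_i|\ip{z_i}v|\quad\text{for all }v,
\qquad\text{where }\kappa:=2\sqrt{\frac{3n}M}\le\frac{2\sqrt6}{\sqrt n}<1.
\]
In particular, both signs occur. Let $\mu$ and $\nu$ be uniform on the vectors with $\chi_i=1$ and $\chi_i=-1$, respectively. They are mutually unbiased. Since the first class is at least as large as the second, Lemma~\ref{lem:general} applies with $p=1$ and $L=(1+\kappa)/(1-\kappa)$. Thus
\[
c_1(n)\ge(1-2\kappa)\sqrt n\ge\sqrt n-4\sqrt6>\sqrt n-10.\qedhere
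\]
\end{proof}

\paragraph{Affine planes.}
Powers of $4$ are too sparse to determine the asymptotics, so we next work in dimension $q^2$ for a prime $q$. Sign vectors supported on the blocks of a design appear in the constructions of Wocjan and Beth~\cite{wb} and of Fickus, Mixon and Tremain~\cite{fmt}. We use all the sign vectors on each block. This reduces the comparison of moments to a question about parities.

Index the coordinates by the points of $\F_q^2$. This plane has $M:=q^2+q$ lines, each containing $q$ points. Put
\[
\theta:=\sqrt{(\log q)/q},\qquad h(\tau):=\min(\tau,\sqrt\tau).
\]
Given a coloring $\chi$ of the lines by $\pm1$ and a set $S\subseteq\F_q^2$, define
\[
\Delta(S):=\frac2M\sum_\ell\chi(\ell)(-1)^{|S\cap\ell|}.
\]

\begin{lemma}\label{lem:color}
There is a coloring with $M/2$ lines of each color such that $|\Delta(S)|\le12\,\theta\,h(|S|/q)$ for all $S\subseteq\F_q^2$.
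\end{lemma}

\begin{proof}
Match the lines in pairs. Independently for each pair, give its two lines opposite colors at random. Then $\Delta(S)=-4\Sigma_S/M$, where $\Sigma_S$ is the sum of $\chi(\ell)$ over the lines meeting $S$ in an odd number of points. In particular, $\Delta(\emptyset)=0$.

If $|S|=j\ge1$, then $\Sigma_S$ is a sum of at most $K_j:=(q+1)\min(j,q)$ independent uniform signs. By Hoeffding's inequality, $|\Sigma_S|>\sqrt{8K_jj\log q}$ has probability at most $2q^{-4j}$. Since $\sum_{j\ge1}q^{2j}\cdot2q^{-4j}<1$, some coloring avoids all these events. For this coloring,
\[
|\Delta(S)|\le4\sqrt8\;\theta\,\frac{\sqrt{j\min(j,q)}}q\le12\,\theta\,h(j/q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plane}]
For bounded $q$, the example preceding \eqref{eq:even} works with a finite $\delta$. So let $q$ be large, and fix a coloring from Lemma~\ref{lem:color}. Let $u$ have independent uniform $\pm1$ entries on a uniformly random line of color $1$, and zeros elsewhere. Define $b$ in the same way using color $-1$. Distinct lines share at most one point, so $|\ip ub|\le1$. Hence the laws of $u/\sqrt q$ and $b/\sqrt q$ are mutually unbiased.

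Fix $v$, scaled so that $|v|^2=q$, and put
\[
A:=\tfrac12\bigl(\E|\ip uv|^p+\E|\ip bv|^p\bigr),\qquad
D:=\E|\ip uv|^p-\E|\ip bv|^p.
\]
It suffices to prove that $|D|=o(A)$ uniformly in $v$, and that $|D|=O(\theta\log(1/\theta))A$ when $p=1$. Implied constants may now depend on $p$.

Let $V:=\sum_{i\in\ell}v_i^2$, where $\ell$ is uniform among all $M$ lines. A given point lies on $\ell$ with probability $1/q$, and two given points do so with probability $1/M\le1/q^2$. Thus $\E V=1$. Khintchine's inequality gives
\begin{equation}\label{eq:khin}
\E V^{p/2}=O(A).
\end{equation}

For $s>0$, let $S_s$ be the random set containing each point $i$ independently with probability $(1-\cos sv_i)/2$. Then $\E(-1)^{|S_s\cap\ell|}=\prod_{i\in\ell}\cos sv_i$ for each fixed line $\ell$, so
\begin{equation}\label{eq:char}
\E\cos(s\ip uv)-\E\cos(s\ip bv)=\E\Delta(S_s).
\end{equation}
Moreover,
\begin{equation}\label{eq:eta}
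\frac{\E|S_s|}q\le\eta(s):=\frac1q\sum_i\min(1,s^2v_i^2)\le s^2.
\end{equation}

\emph{Case 1.} $0<p<2$. Put $J:=\int_0^\infty\min(1,\eta(s))\,s^{-1-p}\,ds$. We first show that $J=O(A)$. The variable $Y:=\sum_{i\in\ell}\min(1,s^2v_i^2)$ satisfies $\min(1,Y)=\min(1,s^2V)$. Writing $\eta=\eta(s)$, we also have $\E Y=\eta$ and $\E Y^2\le\eta+\eta^2$. By Cauchy--Schwarz,
\[
\E\min(1,s^2V)\ge\E\frac Y{1+Y}\ge\frac{(\E Y)^2}{\E[Y(1+Y)]}\ge\frac\eta{2+\eta}\ge\frac{\min(1,\eta)}3.
\]
The integral of the left side against $s^{-1-p}\,ds$ is a constant multiple of $\E V^{p/2}$. So $J=O(A)$ by \eqref{eq:khin}.

Next, $|t|^p$ is a constant multiple of $\int_0^\infty(1-\cos st)\,s^{-1-p}\,ds$. As $h$ is concave and increasing, Lemma~\ref{lem:color}, \eqref{eq:char} and \eqref{eq:eta} imply
\[
|D|=O(1)\int_0^\infty\min\bigl(2,\,12\,\theta\,h(\eta(s))\bigr)\,s^{-1-p}\,ds.
\]
The range where $\eta\le1$ contributes at most $12\theta J$ to this integral. If $\eta$ exceeds $1$ somewhere, choose $s_0$ with $\eta(s_0)=1$. For $\tau\ge1$ we have $1\le\eta(\tau s_0)\le\tau^2$. Therefore $s_0^{-p}\le pJ$, and the range $s\ge s_0$ contributes at most
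\[
pJ\int_1^\infty\min(2,12\theta\tau)\,\tau^{-1-p}\,d\tau.
\]
The last integral tends to $0$ with $\theta$ by dominated convergence. For $p=1$ it is $O(\theta\log(1/\theta))$. This settles the first case.

\emph{Case 2.} $2<p<4$. Now $|t|^p=a_p\int_0^\infty\phi(st)\,s^{-1-p}\,ds$, where $a_p>0$ and $\phi(t):=\cos t-1+t^2/2\ge0$. We separate the contribution of single points. Let $\Delta_i:=\Delta(\{i\})$, so that $|\Delta_i|\le12\theta/q$. With $j_\ell:=|S\cap\ell|$, put
\[
R(S):=\Delta(S)-\sum_{i\in S}\Delta_i=\frac2M\sum_\ell\chi(\ell)\bigl((-1)^{j_\ell}-1+2j_\ell\bigr).
\]
Lemma~\ref{lem:color} gives $|R(S)|\le24\theta|S|/q$. Also, $0\le(-1)^j-1+2j\le2j(j-1)$ for every integer $j\ge0$. Since two points determine one line, it follows that $|R(S)|\le4|S|(|S|-1)/M$. Independence gives $\E[|S_s|(|S_s|-1)]\le(\E|S_s|)^2$, so \eqref{eq:eta} yields
\begin{equation}\label{eq:R}
\E|R(S_s)|\le\min(24\theta s^2,\,4s^4).
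\end{equation}

A direct calculation shows that $\E\ip uv^2-\E\ip bv^2=-\frac12\sum_i\Delta_iv_i^2$. Combining this with \eqref{eq:char}, we find
\[
\E\phi(s\ip uv)-\E\phi(s\ip bv)=\E R(S_s)-\frac12\sum_i\Delta_i\,\phi(sv_i).
\]
Integrate against $a_ps^{-1-p}\,ds$ and use \eqref{eq:R}, splitting the integral at $s=\sqrt\theta$. The result is
\[
|D|\le O(\theta^{2-p/2})+\frac{6\theta}q\sum_i|v_i|^p.
\]
Since $p>2$, we have both $\E V^{p/2}\ge(\E V)^{p/2}=1$ and $\E V^{p/2}\ge\frac1q\sum_i|v_i|^p$. Hence $|D|=o(A)$ by \eqref{eq:khin}.
\end{proof}

To reach every dimension, we need one result on primes.

\begin{fact}[Baker, Harman and Pintz~\cite{bhp}]\label{fact:primes}
For all large $t$, the interval $[t-t^{21/40},t]$ contains a prime.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b) and (c)]
Embeddings restrict to subspaces, so $c_p(n)$ is nondecreasing in $n$. For large $n$, Fact~\ref{fact:primes} supplies a prime $q$ with $\sqrt n-n^{21/80}\le q\le\sqrt n$. If $p\in(0,2)\cup(2,4)$, then Lemmas~\ref{lem:plane} and~\ref{lem:general} give
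\[
c_p(n)\ge c_p(q^2)\ge q(1+\delta)^{-1/p}=(1-o(1))\sqrt n,
\]
which matches John's bound. For $p=1$, this lower bound is $q-O(q^{1/2}\log^{3/2}q)=\sqrt n-O(n^{21/80})$. The cases $p=2$ and $p=4$ follow from \eqref{eq:even}, together with John's bound and Theorem~\ref{thm:upper}(b), respectively.
\end{proof}

\section{Concluding remarks and open problems}

\begin{itemize}[leftmargin=*]
\item For powers of $4$, we have determined $\sqrt n-c_1(n)$ only up to a factor of $O(\log^3n)$. The logarithms come from the tails of the vectors $w_\sigma$. Is $c_1(n)\le\sqrt n-c$ for all $n\ge2$ and some constant $c>0$?

\item In general dimensions, our bounds on the second-order term are much further apart. Is $\sqrt n-c_1(n)$ bounded?

\item For $p>4$, Theorem~\ref{thm:upper}(b) shows that $\limsup_n c_p(n)/\sqrt n\le3^{-1/4}$. Does the limit exist, and is $\ell_1^n$ asymptotically extremal?
\end{itemize}

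\end{document}
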